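\documentclass[aps,pre,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}

\begin{document}
\title{Rogue waves and modulational instability on all periodic and finite-gap backgrounds of a fifth-order nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every nonzero smooth periodic or finite-gap solution of the integrable fifth-order nonlinear Schr\"odinger equation is modulationally unstable, for every value of the fifth-order dispersion. On each such background we construct rogue waves (RWs), localized in time, that grow from arbitrarily small perturbations to any prescribed height. Both results rest on a rigidity theorem for the whole focusing hierarchy: the instability rate can vanish on an arc of the Lax spectrum off the imaginary axis only if the arc is straight and the dispersion polynomial is odd about a point. This classifies all backgrounds with zero rate, in any genus. For the two classical double-periodic waves we express the rate through the Jacobi zeta function and show that fifth-order dispersion never lowers its maximum. We also prove that their band-edge RWs are localized in both space and time, with at most one exceptional value of the dispersion for each complex eigenvalue.
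\end{abstract}
\maketitle

\section{Introduction}
The focusing nonlinear Schr\"odinger (NLS) equation is the basic model for rogue waves (RWs) in deep water and in optical fibers \cite{kharif,solli}. In this model a RW grows out of its background through modulational instability (MI). Physical backgrounds are rarely uniform, so one would like to know which backgrounds are unstable and how high a wave they can produce.

RWs on elliptic standing waves were obtained by the Darboux transformation (DT) in Refs.~\cite{ked,cp,flt}, and recently by reduction of the KP--Toda hierarchy \cite{shi}. Chen, Pelinovsky and White \cite{cpw} constructed RWs on the two double-periodic waves of Akhmediev, Eleonskii and Kulagin \cite{aek} and checked their localization numerically. Pelinovsky \cite{pel} computed the instability rates of these two waves, also numerically. Crabb and Akhmediev \cite{crabb} extended the waves to the NLS hierarchy. Sinthuja and Senthilvelan \cite{ss} then treated their RWs and instability for the fifth-order NLS equation, using numerical integration at selected parameter values.

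The analytical stability results that we know for non-uniform backgrounds mainly concern standing or travelling waves. They cover the elliptic solutions of the NLS equation \cite{ds,du} and periodic travelling waves of the modified Korteweg--de Vries (mKdV) equation, up to genus two \cite{cui,ls}. For stationary solutions of the hierarchy, Upsal and Deconinck \cite{ud} showed that the part of the Lax spectrum on the symmetry axis produces only stable modes. In all these cases the growth rate is an algebraic function of the spectral parameter. For a double-periodic or multiphase wave it is transcendental, and a general periodic wave has infinitely many spectral bands. Moreover, higher-order dispersion can remove MI altogether, as it does for the dnoidal wave of the mKdV equation. It is therefore not clear in advance whether some background of the fifth-order equation escapes MI.

We show that none does. Our main result (Theorems \ref{rigid} and \ref{class}) determines all periodic and finite-gap backgrounds with zero instability rate, for every equation of the focusing hierarchy. For the fifth-order equation the list is empty. As a consequence, each of its backgrounds carries RWs of arbitrary height (Corollary \ref{main}). These RWs are of Akhmediev type: they are localized in time, uniformly in space. Their construction follows the known method for homoclinic orbits \cite{lm} and the known addition of peak heights \cite{chin}. The new ingredient is a reflection argument that supplies the unstable spectral points on every background. For the two waves of Ref.~\cite{ss} we also obtain exact rates and prove the localization of the band-edge RWs in both variables.

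Section II introduces the Lax pair, the DT and the backgrounds. Section III constructs the eigenfunctions and their growth exponents. The RWs are built in Section IV, and the instability is proved in Section V. Section VI concludes.

\section{Darboux transformation and backgrounds of Eq.~(\ref{e1})}
The fifth-order NLS equation is
\begin{align}
iq_t+\tfrac12q_{xx}+|q|^2q-i\delta\big(q_{xxxxx}&+10|q|^2q_{xxx}+20\bar qq_xq_{xx}\nonumber\\
&+30|q|^4q_x+10(q|q_x|^2)_x\big)=0,\label{e1}
\end{align}
with real $\delta$. We treat it together with the rest of its hierarchy \cite{ft,ank}. Let $D(\lambda)=d_n\lambda^n+\dots+d_0$ be a polynomial of degree $n\ge2$ that maps $i\mathbb R$ into itself. The corresponding equation is the compatibility condition of
\begin{equation}
\varphi_x=L\varphi,\quad \varphi_t=M\varphi,\qquad
L=\begin{pmatrix}\lambda&q\\-\bar q&-\lambda\end{pmatrix},\quad M=\big(D(\lambda)R\big)_+ .\label{lax}
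\end{equation}
Here $R=\sigma_3+R_1\lambda^{-1}+\dots$ is the unique formal series with $R_x=[L,R]$ and $R^2=I$, and $(\cdot)_+$ is the polynomial part. The $R_j$ are polynomials in $q$, $\bar q$ and their $x$-derivatives. Equation (\ref{e1}) corresponds to
\begin{equation}
D(\lambda)=i\lambda^2+16\delta\lambda^5.\label{D5}
\end{equation}
If $\varphi$ solves (\ref{lax}) at $\lambda$, then $\varphi^\perp=(-\bar\varphi_2,\bar\varphi_1)^T$ solves it at $-\bar\lambda$.

Let $\varphi\neq0$ solve (\ref{lax}) at $\lambda_1$, where $a_1=\re\lambda_1>0$, and let $\Pi=\varphi\varphi^*/|\varphi|^2$. The DT \cite{ms} is
\begin{equation}
\hat q=q+4a_1\Pi_{12},\qquad G(\lambda)=I-\frac{2a_1}{\lambda+\bar\lambda_1}\Pi .\label{dt}
\end{equation}
The function $\hat q$ solves the same equation as $q$, and $G$ maps solutions of (\ref{lax}) for $q$ to solutions for $\hat q$.

We consider traceless matrices $W(\lambda;x,t)$ that are entire in $\lambda$, are bounded in $(x,t)$ for $\lambda$ in compact sets, and satisfy
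\begin{equation}
W_x=[L,W],\qquad W_t=[M,W],\qquad W(-\bar\lambda)=-W(\lambda)^* .\label{W}
\end{equation}
Their determinant depends only on $\lambda$. By a \emph{background} we mean a smooth solution $q\not\equiv0$ on $\mathbb R^2$, bounded together with each of its $x$-derivatives, of one of the following types.

(P) \emph{Periodic}: $q(x+\ell,t)=e^{i\alpha}q(x,t)$ for some $\ell>0$ and real $\alpha$.

(F) \emph{Finite-gap}: there is such a matrix $W$, polynomial in $\lambda$, for which $\det W$ is nonconstant and has only simple zeros.

Type (F) contains the theta-function solutions with a nonsingular spectral curve \cite{bbeim}. Type (P) contains every double-periodic wave, and the derivative bounds then follow from the conservation laws. In case (P), put $J=e^{i\alpha\sigma_3/2}$ and define the monodromy matrix $T$ by $J^{-1}\varphi(x+\ell,t)=T\varphi(x,t)$ for all solutions of (\ref{lax}). Then $W=(T-T^{-1})/2$ satisfies (\ref{W}). We use the standard estimate \cite{ft}
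\begin{equation}
\operatorname{tr}T=2\cosh(\ell\lambda-i\alpha/2)+o(1),\qquad |\im\lambda|\to\infty,\quad \re\lambda\ \text{bounded}.\label{trace}
\end{equation}
In particular $\det W\not\equiv0$.

Our examples come from the double-periodic NLS waves \cite{aek,cpw}
\begin{align}
u_{\rm I}&=k\,\frac{\cn(t,k)\cn(\sqrt{1+k}\,x,\kappa)+i\sqrt{1+k}\,\sn(t,k)\dn(\sqrt{1+k}\,x,\kappa)}{\sqrt{1+k}\,\dn(\sqrt{1+k}\,x,\kappa)-\dn(t,k)\cn(\sqrt{1+k}\,x,\kappa)}\,e^{it},\label{uI}\\
u_{\rm II}&=\frac{\dn(t,k)\cn(\sqrt2\,x,\kappa)+i\sqrt{k(1+k)}\,\sn(t,k)}{\sqrt{1+k}-\sqrt k\,\cn(t,k)\cn(\sqrt2\,x,\kappa)}\,e^{ikt}.\label{uII}
\end{align}
Here $0<k<1$, and $\kappa^2=(1-k)/(1+k)$ for wave I, while $\kappa^2=(1-k)/2$ for wave II. By Ref.~\cite{cpw}, each has a polynomial matrix $W=\lambda^3\sigma_3+\dots$ with $-\det W=P(\lambda^2)$, where
\[
P(z)=(z-z_1)(z-z_2)(z-z_3)=z^3-2bz^2+b_2z-b_3 .
\]
With $k'=\sqrt{1-k^2}$, the parameters are
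\begin{align*}
\text{I:}&\quad z_{1,2}=(1\mp k')/2,\quad z_3=1,& b&=1,& b_2&=1+k^2/4,\\
\text{II:}&\quad z_1=k,\quad z_{2,3}=(k\pm ik')/2,& b&=k,& b_2&=k^2+1/4 .
\end{align*}
Let $y=\sqrt{P(\lambda^2)}\sim\lambda^3$. Then $W=yR$ by the uniqueness of $R$, and
\[
(\lambda^2+b)y=\lambda^5-\tfrac12(3b^2-b_2)\lambda+O(\lambda^{-1}).
\]
Multiplying by $R$ and taking polynomial parts, we obtain
\begin{equation}
M=M|_{\delta=0}+\omega L+16\delta(\lambda^2+b)W,\qquad \omega=8\delta(3b^2-b_2).\label{split}
\end{equation}
Thus a solution $\psi$ of the NLS Lax pair with $W\psi=y\psi$ gives the solution
\begin{equation}
\psi(x+\omega t,t)\exp\big[16\delta(\lambda^2+b)yt\big]\label{psi5}
\end{equation}
of (\ref{lax}), and $q=u(x+\omega t,t)$ solves Eq.~(\ref{e1}). The drifts are
\begin{equation}
\omega_{\rm I}=(16-2k^2)\delta,\qquad \omega_{\rm II}=(16k^2-2)\delta .\label{drift}
\end{equation}
For the normalization (\ref{uI})--(\ref{uII}), they replace the value $(16-2/k^2)\delta$ used in Ref.~\cite{ss}.

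\section{Construction of eigenfunctions and their growth exponents}
Fix a background. Let $\mathcal C$ be the two-sheeted Riemann surface of $y=\sqrt{-\det W}$ over the $\lambda$-plane. Its branch points are the zeros of $\det W$ of odd order. Denote the set of all zeros by $\mathcal N_0$. A function on $\mathcal C$ is called \emph{odd} if it changes sign when the sheets are exchanged.

\begin{lemma}\label{uniq}
An odd harmonic function $f$ on $\mathcal C$ vanishes identically if it has polynomial growth and is $O(\lambda^{-1})$ outside a vertical strip.
\end{lemma}
\begin{proof}
The function $|f|$ is single-valued and subharmonic in the $\lambda$-plane. It is bounded in the strip by the Phragm\'en--Lindel\"of principle. A bounded subharmonic function on the plane is constant, and here the constant is zero.
\end{proof}

For a point $(\lambda,y)$ of $\mathcal C$ that is not over a multiple zero of $\det W$, let $\psi$ be the solution of (\ref{lax}) with $W\psi=y\psi$. It is unique up to a constant factor, and we call it the \emph{eigenfunction}. We obtain its growth exponents by averaging, in the spirit of Johnson and Moser \cite{jm}.

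\begin{lemma}\label{exp}
There are odd harmonic functions $h$ and $g$ on $\mathcal C$, and constants $C$ and $C_0$, with the following properties.

(a) As $|s|\to\infty$, uniformly in $(x,t)$ and locally uniformly in $(\lambda,y)$,
\begin{equation}
\log\frac{|\psi(x+s,t)|}{|\psi(x,t)|}=hs+O(1),\qquad
\log\frac{|\psi(x,t+s)|}{|\psi(x,t)|}=gs+o(s).\label{growth}
\end{equation}

(b) Over each half-plane $H_\pm=\{\pm\re\lambda>C\}$ there is a sheet on which $h=\re p$ and $g=\re\Omega$, where $p$ and $\Omega$ are holomorphic and
\begin{equation}
p=\lambda+O(\lambda^{-1}),\qquad \Omega=D(\lambda)+O(\lambda^{-1}).\label{asym}
\end{equation}
On each half-plane $p$ is injective and $h$ has the sign of $\re\lambda$. In case (F), $(dp/d\lambda)^2\to1$ as $\lambda\to\infty$ in all directions.

(c) We have $|\re\lambda|-C_0\le|h|\le|\re\lambda|$. The function $g$ has polynomial growth and vanishes over $i\mathbb R$. The pair $F(\lambda)=\pm(h,g)$, taken up to a common sign, satisfies $F(-\bar\lambda)=F(\lambda)$.

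(d) There is at least one branch point, and none lies on $i\mathbb R$.
\end{lemma}
\begin{proof}
\emph{Half-planes.} The ratio $\Gamma=\varphi_2/\varphi_1$ obeys $\Gamma_x=-\bar q-2\lambda\Gamma-q\Gamma^2$. For $C>2\sup|q|$ and $\lambda\in H_\pm$, the integral equation
\[
\Gamma(x)=-\int_{\mp\infty}^x e^{-2\lambda(x-x')}(\bar q+q\Gamma^2)(x')\,dx'
\]
is a contraction on $\{\sup|\Gamma|\le1\}$, and its solution is holomorphic in $\lambda$. The formal solution $-\bar q/(2\lambda)+\dots$, truncated at order $\lambda^{-j}$, has a residual $O(\lambda^{-j})$. It therefore approximates $\Gamma$ to this order, uniformly in $(x,t)$. The formal solution satisfies $R(1,\Gamma)^T=(1,\Gamma)^T$, and $M=DR+O(\lambda^{-1})$. Hence
\begin{equation}
\lambda+q\Gamma=\lambda-\frac{|q|^2}{2\lambda}+O(\lambda^{-2}),\qquad M_{11}+M_{12}\Gamma=D(\lambda)+O(\lambda^{-1}).\label{logder}
\end{equation}
The vector $(1,\Gamma)^T$ spans the unique line of solutions that decay as $x\to\mp\infty$. The bounded matrix $W$ maps solutions to solutions, so this is an eigenline of $W$. It selects a sheet on which the expressions (\ref{logder}) are $\partial_x\log\psi_1$ and $\partial_t\log\psi_1$.

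\emph{Existence of the limits.} The columns of $W+yI$ are eigenvectors, and $\|W+yI\|$ is bounded below uniformly in $(x,t)$. Off $\mathcal N_0$ this holds because the trace is $2y$. At a simple zero it holds because $\operatorname{tr}(WW_\lambda)=-\partial_\lambda\det W\ne0$ and $W_\lambda$ is bounded. By Cauchy's estimates, on a fixed small disc of $\mathcal C$ we can choose for each $(x,t)$ a column $\xi$ that is holomorphic and satisfies $c\le|\xi|\le c^{-1}$, with $c>0$ independent of $(x,t)$. Normalize $\psi=\xi$ at the initial point. At any other point,
\begin{equation}
\psi=f\xi,\qquad f\ \text{holomorphic and nonzero on the disc}.\label{fxi}
\end{equation}
So each logarithm in (\ref{growth}) is within $O(1)$ of the harmonic function $\log|f|$. Off $\mathcal N_0$ the two eigenfunctions have a constant Wronskian and the angle between them is bounded below. Their two logarithms therefore add up to $O(1)$.

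The second logarithm is at most $|s|\sup_{x,t}\|M\|$ in modulus. Take any sequence $(x_j,t_j,s_j)$ with $|s_j|\to\infty$. Along a subsequence, this logarithm divided by $s_j$ converges locally uniformly to an odd harmonic function $g$ with $|g|\le\sup_{x,t}\|M\|$. Being locally bounded, $g$ extends over the multiple zeros. By Montel's theorem we may also assume that the time averages of $M_{11}+M_{12}\Gamma$ converge. Their limit $\Omega$ satisfies (\ref{asym}), and $g=\re\Omega$. By Lemma \ref{uniq}, $g$ does not depend on the sequence. This proves the second relation in (\ref{growth}). The same argument gives $h$, $p$ and the first relation with an error $o(s)$. Increasing $C$ makes $\re p'>1/2$, so that $p$ is injective, and gives $h$ the stated sign.

\emph{The error $O(1)$.} In case (P) we have $T\psi=m\psi$ with a constant multiplier $m$. Hence $h=\ell^{-1}\log|m|$ and the error is bounded.

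In case (F), Eq.~(\ref{W}) shows that the leading coefficient of $W$ is a constant multiple of $\sigma_3$. For large $|\lambda|$ there are thus holomorphic eigenvectors $(1,O(\lambda^{-1}))^T$ and $(O(\lambda^{-1}),1)^T$, uniformly in $(x,t)$. It follows that $h=\pm\re\lambda+O(\lambda^{-1})$ near the two points at infinity, which completes (b). It also follows that the error term vanishes at those points, and that it is within $O(1)$ of a harmonic function on each disc of a finite cover of the compactified curve. Suppose its maximum modulus were unbounded along some sequence. Dividing by this maximum and passing to a subsequence, we would get a harmonic function on a compact connected surface that has maximum modulus one and vanishes at infinity. This is impossible.

\emph{Parts (c) and (d).} The Hermitian part of $L$ is $(\re\lambda)\sigma_3$, so $|h|\le|\re\lambda|$. The lower bound follows from (b). The matrix $M$ is skew-Hermitian on $i\mathbb R$, so $g=0$ there. The symmetry of $F$ follows from $|\psi^\perp|=|\psi|$.

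On $i\mathbb R$ the matrix $W$ is also skew-Hermitian. Hence $\det W\ge0$ there, and its zeros on this axis have even order. Branch points exist by definition in case (F). If there were none in case (P), then $h$ would be harmonic in the whole plane on each sheet, and (b) and (c) would give $h=\pm\re\lambda$. By (\ref{logder}) the mean of $|q|^2$ would vanish, contrary to $q\not\equiv0$.
\end{proof}

From now on $p$ and $\Omega$ also denote local holomorphic functions with real parts $h$ and $g$. The \emph{Lax spectrum} and the \emph{instability rate} are
\begin{equation}
\Sigma=\{\lambda:h=0\},\qquad \Lambda(\lambda)=2|g|\quad(\lambda\in\Sigma).
\end{equation}
This is the rate used in Ref.~\cite{pel}. For $\lambda\in\Sigma\setminus\mathcal N_0$, the squared eigenfunctions give solutions of the linearized equation \cite{pel,il} that are bounded in $x$ and grow at the rate $\Lambda$.

The set $\Sigma$ is the projection of the zero set of a nonconstant harmonic function, so it is a locally finite union of analytic arcs. It contains $i\mathbb R$ and, by oddness, all branch points. Hence $\Sigma_+=\Sigma\cap\{\re\lambda>0\}$ contains arcs for every background.

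We now evaluate the exponents of waves I and II. Let $K$ and $E$ be the complete elliptic integrals and $Z(w,k)$ the Jacobi zeta function. Put $z=\lambda^2$ and define $w$ by
\begin{equation}
\text{I:}\quad z=\tfrac12\big(1-\dn(w,k)\big),\qquad\quad \text{II:}\quad z=\tfrac k2\big(1-\cn(w,k)\big).\label{zw}
\end{equation}
In both cases $z(w)$ is an even elliptic function of order two with branch values $0,z_1,z_2,z_3$. So $w$ uniformizes the curve $(\lambda y)^2=zP(z)$, and the exchange of sheets is $w\to-w$. We fix the sign of $w$ so that the point at infinity with $y\sim\lambda^3$ corresponds to $w=-iK'$.

The increments of $Z$ over $2K$ and $2iK'$ are $0$ and $-i\pi/K$. Hence $\re Z(w,k)$ is single-valued and odd on $\mathcal C$. Near $w=-iK'$, both $Z$ and $2iz$ equal $(w+iK')^{-1}$ plus an imaginary constant plus $O(w+iK')$. Lemma \ref{uniq} therefore gives $2g=\re Z$ for $\delta=0$, and (\ref{psi5}) gives
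\begin{equation}
g=\tfrac12\re Z(w,k)+\omega h+16\delta\re\big[(z+b)y\big].\label{gexact}
\end{equation}
Lemma \ref{uniq} also yields two symmetries. The conjugation $(\lambda,y)\to(\bar\lambda,\bar y)$ preserves $h$ and reverses $\re Z$. The map $(\lambda,y)\to(-\lambda,-y)$ reverses $h$. These symmetries fix the form of $dp$. Together with $dZ=(\dn^2w-E/K)\,dw$ and $dw=i\,dz/(2\lambda y)$, this gives
\begin{equation}
dp=\frac{(z+\mu)\,dz}{2y},\qquad \tfrac12\,dZ=\frac{i\,(\dn^2w-E/K)\,dz}{4\lambda y},\label{diffs}
\end{equation}
with a real constant $\mu$.

\section{Construction of RW solutions}
\subsection{RWs of arbitrary height}
The hypothesis of the next theorem will be verified in Section V for every background of Eq.~(\ref{e1}).

\begin{theorem}\label{rw}
Let $q$ be a background with $\Lambda\not\equiv0$, and let $0<\nu<\sup_\Sigma\Lambda$ and $A>0$. There is a background $q_+$ with the same spectral curve such that, for every $(x_0,t_0)$, some smooth bounded solution $\hat q$ satisfies $|\hat q(x_0,t_0)|>A$ and
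\begin{align}
\sup_x|\partial_x^j(\hat q-q)|&\le C_je^{-\nu|t-t_0|}\quad(t\le t_0),\nonumber\\
\sup_x|\partial_x^j(\hat q-q_+)|&\le C_je^{-\nu|t-t_0|}\quad(t\ge t_0)\label{decay}
\end{align}
for all $j\ge0$. The constants $C_j$ do not depend on $(x_0,t_0)$. In case (P), for every sufficiently large integer $r$ the construction can be made with $\hat q(x+r\ell,t)=e^{ir\alpha}\hat q(x,t)$.
\end{theorem}
\begin{proof}
\emph{Step 1: a DT with an eigenfunction gives a background.} Put $\hat W=GWG^{-1}$. Its residues at $\lambda_1$ and $-\bar\lambda_1$ are multiples of $(I-\Pi)W(\lambda_1)\Pi$ and $\Pi W(-\bar\lambda_1)(I-\Pi)$. Both vanish, since $\psi$ and $\psi^\perp$ are eigenvectors. Thus $\hat W$ is entire, satisfies (\ref{W}) and has the same determinant as $W$. It is bounded by the maximum principle. In case (F) it is a polynomial. In case (P) we have $\Pi(x+\ell)=J\Pi(x)J^{-1}$, so $\ell$ and $\alpha$ are preserved and $\hat T=GTG^{-1}$. The derivatives of $\hat q$ are bounded because
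\begin{equation}
\Pi_x=(I-\Pi)L\Pi+\Pi L^*(I-\Pi).\label{Pix}
\end{equation}
The exponents $h$ and $g$ are unchanged, since $G^{\pm1}$ is bounded for $\lambda\ne\lambda_1,-\bar\lambda_1$.

Now let $\lambda_1\in\Sigma_+\setminus\mathcal N_0$ with $\Lambda(\lambda_1)>0$. Let $\psi^+$ and $\psi^-$ be the eigenfunctions that grow and decay as $t\to+\infty$, and write $\mathcal D^\pm_{\lambda_1}$ for the corresponding DTs. After $\mathcal D^+_{\lambda_1}$, the vector $(I-\Pi)\psi^-$ is an eigenfunction at $\lambda_1$. It is a constant multiple of $(\psi^+)^\perp/|\psi^+|^2$, so it is the decaying one, and its projector is $I-\Pi$. By (\ref{dt}),
\begin{equation}
\mathcal D^-_{\lambda_1}\mathcal D^+_{\lambda_1}q=q.\label{inverse}
\end{equation}

\emph{Step 2: the $N$-fold DT.} Choose a compact arc in $\Sigma_+\setminus\mathcal N_0$ on which $\Lambda>\nu$. Take distinct points $\lambda_1,\dots,\lambda_N$ on it, with $N$ so large that $2\sum a_j>A+1$, where $a_j=\re\lambda_j$. Put
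\[
q_N=\mathcal D^+_{\lambda_N}\cdots\mathcal D^+_{\lambda_1}q .
\]
Let $\varphi^{(j)}\neq0$ solve the Lax pair of $q_N$ at $\lambda_j$. Apply the DTs with these solutions in the order $j=N,\dots,1$. The result has the form
\begin{equation}
\hat q=q_N+\mathcal F\big([\varphi^{(1)}],\dots,[\varphi^{(N)}]\big),\label{Nfold}
\end{equation}
where $[\varphi]$ is the line spanned by $\varphi(x,t)$. The function $\mathcal F$ depends only on the $\lambda_j$. It is smooth on the compact space $(\mathbb{CP}^1)^N$, because each Darboux matrix is invertible at the other $\lambda_j$.

Let $\psi_j^\pm$ be the eigenfunctions of $q_N$ at $\lambda_j$. Darboux matrices built from eigenfunctions carry growing and decaying eigenfunctions at the other points to eigenfunctions of the same kind. So the choice $\varphi^{(j)}=\psi_j^-$ gives $\hat q=q$ by (\ref{inverse}). The choice $\varphi^{(j)}=\psi_j^+$ gives a background, which we call $q_+$.

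\emph{Step 3: the peak.} If all $N$ lines equal $[(e^{i\theta},1)^T]$, every Darboux matrix preserves this line, and $\mathcal F=2e^{i\theta}\sum a_j$. Take $\theta=\arg q_N(x_0,t_0)$. Choose a small $\rho>0$ such that moving the lines by angles at most $3\rho$ changes $\mathcal F$ by less than one. At $(x_0,t_0)$, prescribe each $[\varphi^{(j)}]$ within $3\rho$ of $[(e^{i\theta},1)^T]$ and at an angle at least $\rho$ from both $[\psi_j^\pm]$. Then $|\hat q(x_0,t_0)|>A$.

\emph{Step 4: decay.} Normalize the eigenfunctions so that $\varphi^{(j)}=\psi_j^++\psi_j^-$. At $(x_0,t_0)$ the ratio $|\psi_j^+|/|\psi_j^-|$ lies between $\sin\rho$ and $1/\sin\rho$. By (\ref{growth}) with $h=0$, it is $O(e^{-\nu|t-t_0|})$ for $t\le t_0$, uniformly in $x$. Its reciprocal has the same bound for $t\ge t_0$. Hence $[\varphi^{(j)}]$ approaches $[\psi_j^\mp]$ at this rate as $t\to\mp\infty$, and (\ref{Nfold}) gives (\ref{decay}) without derivatives. By (\ref{Pix}), each $x$-derivative of a projector is a polynomial in that projector with bounded coefficients. The derivative bounds follow.

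Finally, in case (P) the multiplier $m$ sweeps an arc of the unit circle as $\lambda$ runs along the chosen arc. For all large $r$ we can therefore take $N$ points with $m^{2r}=1$. Then $[\varphi^{(j)}(x+r\ell,t)]=[J^r\varphi^{(j)}(x,t)]$, which gives the stated periodicity.
\end{proof}

As $t_0\to+\infty$, the data $\hat q(\cdot,0)$ converge uniformly to $q(\cdot,0)$ with all derivatives, while the height still exceeds $A$. Taking $A>\sup|q|+1$ shows that $q$ is nonlinearly unstable, even modulo translations and phase rotations.

\subsection{RWs localized in space and time}
The RWs of Refs.~\cite{cpw,ss} are attached to branch points. The criterion below extends the one found for standing waves in Ref.~\cite{cpw2}.

\begin{proposition}\label{edge}
Let $\lambda_0$ be a simple zero of $\det W$ with $\re\lambda_0>0$. Let $\tilde q$ be the background obtained by the DT with the eigenfunction $\psi$ at $\lambda_0$. Suppose that $dp\ne0$ at this point of $\mathcal C$ and that $v=d\Omega/dp$ is not real there. Then the DT with any solution independent of $\psi$ satisfies
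\[
\hat q=\tilde q+O\big((|x|+|t|)^{-1}\big).
\]
For waves I and II the hypothesis holds at every real eigenvalue $\lambda_0=\sqrt{z_j}$, for all $\delta$. At each complex eigenvalue it holds for all $\delta$ with at most one exception.
\end{proposition}
\begin{proof}
Use $y$ as the local coordinate and write $\psi=f\xi$ as in (\ref{fxi}). By (\ref{growth}), $\log|f|=hx+gt+o(|x|+|t|)$ uniformly on the disc. Differentiating this harmonic function at $y=0$ gives
\[
\gamma:=f_y/f=p_yx+\Omega_yt+o(|x|+|t|).
\]
Since $d\lambda/dy=0$, the derivative $\psi_y$ solves (\ref{lax}) at $\lambda_0$. It is independent of $\psi$ because $W\psi_y=\psi$. So every solution independent of $\psi$ is proportional to $(\gamma+\gamma_0)\xi+\xi_y$ with a constant $\gamma_0$, and $\xi_y$ is bounded. The hypothesis gives $|\gamma|\ge c(|x|+|t|)$ far from the origin, for some $c>0$. The first claim follows from (\ref{dt}).

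For waves I and II, Eqs.~(\ref{gexact}) and (\ref{diffs}) give, at $\lambda_j=\sqrt{z_j}$,
\begin{equation}
v=\omega+\frac{1}{z_j+\mu}\left[\frac{i\,(\dn^2w_j-E/K)}{2\lambda_j}+16\delta(z_j+b)P'(z_j)\right].\label{vj}
\end{equation}
Here $\dn^2w_j$ is $k'^2$, $1$ or $0$. It differs from $E/K$, since $k'^2<E/K<1$. At a real eigenvalue it thus remains to show that $z_j+\mu\ne0$.

For wave I, $y$ is real on $(z_1,z_2)$ and $h$ vanishes at both ends. Hence $-\mu\in(z_1,z_2)$.

For wave II, the curve $y^2=P(z)$ is uniformized by
\[
z=k+\tfrac12\left[\frac1{\sn^2(\eta,\kappa)}-\frac{1-\kappa^2}{\dn^2(\eta,\kappa)}\right],\qquad\kappa^2=\frac{1-k}{2},
\]
and $dz/y$ is a real multiple of $d\eta$. Put $e=E(\kappa)/K(\kappa)$. The two fractions in brackets have means $1-e$ and $e$ over a real period, on a contour that avoids the poles. The real period of $dp$ must vanish, so $\mu=e-\frac12-k$. Then $z_1+\mu=e-\frac12>0$, because $e>1-\kappa^2$.

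At the complex eigenvalues $\lambda_{2,3}=\frac12(\sqrt{1+k}\pm i\sqrt{1-k})$ we find
\[
\re\big[\lambda_j(z_j+\mu)\big]=\tfrac12\sqrt{1+k}\,(e-1)\ne0 .
\]
So $\im v\ne0$ at $\delta=0$. Since $\im v$ is affine in $\delta$, it has at most one zero.
\end{proof}

\section{Instability rate of the backgrounds}
\subsection{Arbitrary backgrounds}
We say that $D$ is \emph{odd about $ic$}, with $c$ real, if $D(ic+s)+D(ic-s)$ does not depend on $s$. The degree $n$ is then odd, and $ic=-d_{n-1}/(nd_n)$ is unique.

\begin{theorem}\label{rigid}
Let $q$ be a background of any equation of the hierarchy. If $\Lambda$ vanishes on an arc of $\Sigma_+$, then $D$ is odd about some point $ic$, and the arc lies on the line $\im\lambda=c$.
\end{theorem}
\begin{proof}
We reflect across the arc and show that the resulting local symmetry extends to an affine map of the plane.

The differentials $dp$ and $d\Omega$ are holomorphic and odd on $\mathcal C$. Hence $(p')^2$ and $v=d\Omega/dp$ are meromorphic functions of $\lambda\in\mathbb C$. By (\ref{asym}) and $n\ge2$, the function $v$ is not constant. Let $\mathcal N$ be the discrete set formed by $\mathcal N_0$ and the zeros of $p'$, and let
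\[
\mathcal B=v^{-1}\big(v(\mathcal N)\big).
\]
This set is countable, so any two points outside it can be joined by a polygon that avoids it.

Call a nonconstant holomorphic germ $S$ a \emph{symmetry} if $F\circ S=F$. By analyticity the sign in $F$ is locally constant off $\mathcal N_0$, so that
\begin{equation}
p\circ S=\epsilon p+i\beta,\qquad \Omega\circ S=\epsilon\Omega+i\beta',\qquad v\circ S=v,\label{sym}
\end{equation}
with $\epsilon=\pm1$ and real constants $\beta,\beta'$. In particular, $S(\lambda)\notin\mathcal N$ if $\lambda\notin\mathcal B$. Lemma \ref{exp}(c) gives
\begin{equation}
\big|\,|\re S(\lambda)|-|\re\lambda|\,\big|\le C_0 .\label{reS}
\end{equation}
An analytic continuation of a symmetry is again a symmetry.

\emph{Step 1: there is a symmetry other than the identity.} Take a point $\lambda_0\notin\mathcal B$ in the interior of the arc. Near $\lambda_0$ the arc is the regular analytic curve $h=0$. Let $\sigma$ be the anticonformal reflection across it. Both $h$ and $g$ vanish on the arc, so Schwarz reflection gives $h\circ\sigma=-h$ and $g\circ\sigma=-g$. Since $F(-\bar\lambda)=F(\lambda)$, the holomorphic germ $S=-\bar\sigma$ is a symmetry. On the arc,
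\begin{equation}
S(\lambda)=-\bar\lambda\ne\lambda.\label{onarc}
\end{equation}

\emph{Step 2: every symmetry continues along every polygon that avoids $\mathcal B$.} Suppose that $S$ has been continued along $\lambda(\tau)$ for $\tau<\tau_*$. By (\ref{sym}), the image path $S(\lambda(\tau))$ has finite length in the metric $|dp|$. By (\ref{reS}), its real part is bounded. We claim that the path is bounded.

In case (F) this holds because $|p'|\to1$ at infinity. In case (P), $|d\log m|=\ell|dp|$, so $\operatorname{tr}T=m+m^{-1}$ converges along the image path. An unbounded path would, for $\tau$ arbitrarily close to $\tau_*$, cross distant horizontal lines on which $\cosh(\ell\lambda-i\alpha/2)\ge1$ and others on which it is $\le-1$. This contradicts (\ref{trace}).

The cluster set of the image path as $\tau\to\tau_*$ is therefore compact and connected. It lies in the discrete set where $v=v(\lambda(\tau_*))$, so it is a single point, and this point is not in $\mathcal N$. Thus $p$ is a local coordinate both there and at $\lambda(\tau_*)$. The first relation in (\ref{sym}) then continues $S$ past $\tau_*$.

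\emph{Step 3: far to the right there is at most one symmetry other than the identity.} Let $S$ be a symmetry at a point outside $\mathcal B$ with $\re\lambda>C+C_0$. By (\ref{reS}), it takes values in $H_+$ or in $H_-$. Use the branches (\ref{asym}). By the sign of $h$, the relations (\ref{sym}) hold with $\epsilon=1$ in the first case and $\epsilon=-1$ in the second. Continue $S$ along a polygon that stays in $\re\lambda>C+C_0$, avoids $\mathcal B$ and has $\re\lambda\to\infty$. Then (\ref{asym}) and (\ref{sym}) give
\[
S=\epsilon\lambda+i\beta+O(\lambda^{-1}),\qquad D(\epsilon\lambda+i\beta)-\epsilon D(\lambda)=O(\lambda^{n-2}).
\]
The coefficients of $\lambda^n$ and $\lambda^{n-1}$ yield
\begin{equation}
\epsilon^{n-1}=1,\qquad i\beta\,nd_n=(\epsilon-1)d_{n-1}.\label{beta}
\end{equation}
If $\epsilon=1$, then $\beta=0$, and $S$ is the identity because $p$ is injective on $H_+$. If $\epsilon=-1$, then $\beta$ is fixed by (\ref{beta}), and $S$ is uniquely determined because $p$ is injective on $H_-$.

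\emph{Step 4: the symmetry is affine.} By Steps 1 and 2, each point outside $\mathcal B$ carries a symmetry other than the identity. It carries only one, since two different ones could be continued along a common polygon into the region of Step 3. These germs therefore define a single holomorphic function $S$ on an open set containing $\mathbb C\setminus\mathcal B$. Take the largest open set to which $S$ extends. Its complement is closed and countable, so if it is not empty it has an isolated point. By (\ref{reS}), $\re S$ is bounded near that point, and the singularity is removable. Hence $S$ is entire.

Its real part grows at most linearly, so $S$ is affine. By Step 3, $S(\lambda)=2ic-\lambda$ with $c=\beta/2$. The second relation in (\ref{sym}) now shows that the polynomial $D(2ic-\lambda)+D(\lambda)$ is bounded as $\lambda\to+\infty$. So $D$ is odd about $ic$. Finally, (\ref{onarc}) gives $\im\lambda_0=c$. The admissible points $\lambda_0$ are dense in the arc, and $c$ depends only on $D$. The whole arc therefore lies on this line.
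\end{proof}

\begin{theorem}\label{class}
A background has $\Lambda\equiv0$ on $\Sigma$ if and only if $D$ is odd about some point $ic$ and all branch points lie on the line $\im\lambda=c$. In particular, a periodic background with infinitely many branch points is unstable for every equation of the hierarchy.
\end{theorem}
\begin{proof}
The set $\Sigma_+$ is a nonempty union of arcs and contains the branch points in the right half-plane. Necessity thus follows from Theorem \ref{rigid} and the symmetry $\lambda\to-\bar\lambda$.

Conversely, suppose that the branch points lie on the line. They form a discrete subset of the strip $|\re\lambda|\le C$, so there are finitely many. This also proves the last assertion. With $s=\lambda-ic$, the surface $\mathcal C$ is $\tilde y^2=\prod_j(s^2-s_j^2)$ with distinct $s_j>0$. The polynomial $D(ic+s)-D(ic)$ is odd and maps $i\mathbb R$ into itself, so it has real coefficients. By Lemma \ref{uniq}, the conjugation $(s,\tilde y)\to(\bar s,\bar{\tilde y})$ preserves $h$ and $g$. On the bands where $s$ is real and $\tilde y^2\le0$, it coincides with the exchange of sheets. Hence $h=g=0$ on these bands.

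On the right half-plane with the bands removed, the sheet of Lemma \ref{exp}(b) is single-valued. There $h$ is harmonic and bounded below, and it vanishes on the boundary. By the Phragm\'en--Lindel\"of principle it is positive. So $\Sigma$ consists of $i\mathbb R$ and the bands, and $g=0$ on both.
\end{proof}

\begin{corollary}\label{main}
Let $\delta$ be any real number and $q$ any background of Eq.~(\ref{e1}). Then $\Sigma_+$ is not empty, and $\Lambda>0$ on $\Sigma_+$ except at isolated points. The background is nonlinearly unstable and carries the RWs of Theorem \ref{rw}, of arbitrary height.
\end{corollary}
\begin{proof}
For $\delta=0$ the polynomial (\ref{D5}) has even degree. For $\delta\ne0$ we have $d_4=0$, so the only possible centre is $c=0$, and the term $i\lambda^2$ excludes it. Thus $D$ is not odd about any point. If zeros of $\Lambda$ accumulated in $\Sigma_+$, then $g$ would vanish on one of the finitely many analytic arcs through the limit point. Theorem \ref{rigid} forbids this. Now apply Theorem \ref{rw}.
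\end{proof}

\subsection{The two double-periodic waves}
\begin{proposition}\label{rates}
For wave I, the spectrum off $i\mathbb R$ consists of the real bands $\lambda^2=\frac12(1\mp\dn(w,k))$ with real $w$. On them $\Lambda=|Z(w,k)|$ for every $\delta$. Hence
\begin{equation}
\max_\Sigma\Lambda=Z(w_*,k),\qquad \dn^2(w_*,k)=E/K,\quad 0<w_*<K.\label{maxI}
\end{equation}
For wave II, $\Lambda=|Z(w,k)|$ on the real band $\lambda^2=\frac k2(1-\cn(w,k))$ for every $\delta$, and
\begin{equation}
\max_\Sigma\Lambda=\max_\Sigma\Big(|\re Z(w,k)|+32|\delta|\,\big|\re[(\lambda^2+k)y]\big|\Big).\label{maxII}
\end{equation}
This maximum is an even convex function of $\delta$. It is nondecreasing in $|\delta|$ and grows linearly as $|\delta|\to\infty$.
\end{proposition}
\begin{proof}
The branch points of wave I are real. The description of $\Sigma$ in the proof of Theorem \ref{class} concerns only $h$, so it applies here. The real band of wave II belongs to $\Sigma$ by the same conjugation argument. On all these bands $h=0$ and $y$ is imaginary, so the last two terms of (\ref{gexact}) vanish. The outer band of wave I is reached by the shift $w\to w+2iK'$, which leaves $\re Z$ unchanged. Formula (\ref{maxI}) follows from $Z'=\dn^2w-E/K$.

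For wave II the spectrum off $i\mathbb R$ is bounded, because $p$ is a local coordinate at infinity. Conjugation preserves $\Sigma$ and $\re[(\lambda^2+k)y]$, and it reverses $\re Z$. Both relative signs of the two terms in (\ref{gexact}) therefore occur, which gives (\ref{maxII}). On $\Sigma$, the function $\re[(\lambda^2+k)y]$ is the exponent $g$ for $D=\lambda^5$. The branch points are not on one horizontal line, so by Theorem \ref{class} this function does not vanish identically. The remaining claims follow from (\ref{maxII}).
\end{proof}

As $k\to1$ we have $Z(w,k)\to\tanh w$, and the rate on the real bands becomes the plane-wave gain $2|\lambda|\sqrt{1-\lambda^2}$. Proposition \ref{rates} disagrees with the report in Ref.~\cite{ss} that the largest rates decrease as $\delta$ increases. The rates there were computed from a quartic relation which, in Ref.~\cite{pel}, is derived for standing waves of the cubic equation.

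\section{Conclusion}
We have classified the periodic and finite-gap backgrounds of the focusing NLS hierarchy whose instability rate vanishes. They occur only when the dispersion polynomial is odd about a point, as for the mKdV and Hirota equations, and all branch points lie on the horizontal line through that point. The fifth-order NLS equation has no such background for any $\delta$. Every one of its nonzero periodic or finite-gap waves is nonlinearly unstable and produces RWs of any height from arbitrarily small perturbations. For the two classical double-periodic waves, fifth-order dispersion leaves the rate of the first unchanged and cannot lower the maximal rate of the second.

Two questions are not settled here. In the exceptional case of Theorem \ref{class} we have proved that the rate vanishes, but not that the background is nonlinearly stable. Also, the RWs that we obtain on every background are localized in time only. Localization in both variables has been proved under the band-edge condition of Proposition \ref{edge}, and we do not know whether every background of Eq.~(\ref{e1}) carries a RW of that kind.

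\end{document}
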